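# How many entries of a Haar orthogonal matrix are Gaussian? The thresholds $n^2$ and $n^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be Haar distributed on $O(n)$. We show that any $k$ entries of $\sqrt n\,U$ can be coupled with independent standard normals with maximum error of order $\sqrt k/n$, with no logarithmic factor. This order is optimal for every rectangular block. A set of entries can be uniformly approximated if and only if it has size $o(n^2)$, and the whole matrix can be coupled with a Gaussian matrix at bounded entrywise distance. The proof rests on a new dimension-free transport inequality for the maximum norm. We also show that, in total variation, the number of entries that can be simultaneously approximated is exactly $o(n^{3/2})$, compared with $o(n)$ for blocks.

## 1. Introduction

Throughout, $U$ is Haar distributed on $O(n)$ and $X=\sqrt n\,U$. For $S\subset[n]^2$, let $X_S$ be the vector of entries indexed by $S$, and let $G_S$ be a standard Gaussian vector in $\mathbb R^S$.

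For vectors, matrices and tensors, $|\cdot|$, $|\cdot|_4$ and $|\cdot|_\infty$ are the entrywise $\ell_2$, $\ell_4$ and maximum norms. The $L^p$ norm of a random variable is $\|\cdot\|_p$. The letters $c,C$ denote positive absolute constants, and $n$ is larger than an absolute constant.

### Previous results

Diaconis [7, §6.3] asked how many entries of $X$ can be simultaneously approximated by independent normals. The question has been studied mainly in two senses.

**Maximum norm.** Jiang [13] proved that the Gram–Schmidt coupling approximates the first $m$ columns uniformly if $m=o(n/\log n)$. For $m\sim\beta n/\log n$, its maximum error tends to $2\sqrt\beta$. González-Guillén, Palazuelos and Villanueva [11] found a coupling whose error in that regime lies asymptotically between $\sqrt\beta$ and $\sqrt{2\beta}$. For $m$ proportional to $n$, their error has order $\sqrt{\log n}$. Both couplings therefore fail at $n/\log n$ columns, which is the order recorded for this norm in [14, Table 1].

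**Total variation.** After [8, 9, 13], Jiang and Ma [14] and Stewart [19] proved that a rectangular block with $o(n)$ entries is asymptotically Gaussian. This is sharp for blocks [14].

For $k$ arbitrary orthonormal linear statistics of $X$, Chatterjee and Meckes [6] bounded the Euclidean $1$-Wasserstein distance to the Gaussian by $\sqrt2\,k/(n-1)$. This bound also tends to zero only for $k=o(n)$.

### New results

We determine the optimal number of entries in both senses, allowing all couplings and all sets of entries.

**Theorem 1 (maximum norm).**

(a) Let $B_1,\dots,B_k$ be $n\times n$ matrices, orthonormal for the trace inner product, and let $W=(\langle B_a,X\rangle)_{a\le k}$. There is a coupling of $W$ with a standard Gaussian vector $G$ such that
$$\big\|\,|W-G|_\infty\big\|_p\le Cp^2\,\frac{\sqrt k}{n}\qquad\text{for all }p\ge2 .$$
In particular, this holds for any $k$ entries of $X$.

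(b) If $S$ is a rectangular block, every coupling satisfies $\big\|\,|X_S-G_S|_\infty\big\|_2\ge c\sqrt{|S|}/n$.

(c) For any sequence of sets $S=S_n$, couplings with $|X_S-G_S|_\infty\to0$ in probability exist if and only if $|S_n|=o(n^2)$.

Thus the optimal error for $m$ columns has order $\sqrt{m/n}$ for every $1\le m\le n$. The threshold is $m=o(n)$, and $n/\log n$ is a feature of the couplings used previously. For $m=n$ we obtain a Gaussian matrix $G$ with
$$\mathbb E\max_{i,j\le n}|\sqrt n\,U_{ij}-G_{ij}|\le C .$$

For total variation, the shape of $S$ matters. Identify $S$ with its $0/1$ matrix and put
$$h(S)=\operatorname{tr}\big((SS^T)^2\big)=\#\{(i,k,j,l):\ (i,j),(i,l),(k,j),(k,l)\in S\}.$$
This counts four-cycles, including degenerate ones. A block has $h(S)=|S|^2$. In general,
$$h(S)\ge\|S\|_{\rm op}^4\ge(|S|/n)^4. \tag{1}$$
Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ be the squared Hellinger distance. Recall that $H^2/2\le d_{TV}\le H$ and $H^2\le \mathrm{KL}$.

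**Theorem 2 (total variation).**

(a) For every $S$, we have $H(X_S,G_S)\ge c\min\{1,\sqrt{h(S)}/n\}$. If $h(S)/n^2\to\infty$, then $d_{TV}(X_S,G_S)\to1$.

(b) If $S$ meets at most $n/3$ rows and at most $n/3$ columns, then $H(X_S,G_S)\le C\sqrt{h(S)}/n$.

(c) Sets $S_n\subset[n]^2$ with $|S_n|=k_n$ and $d_{TV}(X_{S_n},G_{S_n})\to0$ exist if and only if $k_n=o(n^{3/2})$.

Parts (a) and (b) contain the total variation results of [14, 19], with the sharp Hellinger rate. We do not know whether the restriction on $S$ in (b) can be removed. Parts (a) and (c) have no such restriction.

Theorem 1(a) follows from a general inequality. A random $k\times k$ matrix $\tau$, defined on the same probability space as $W\in\mathbb R^k$, is a *Stein kernel* for $W$ if
$$\mathbb E\langle W,\nabla f(W)\rangle=\mathbb E\langle\tau,\nabla^2f(W)\rangle\qquad\text{for all }f\in C_c^\infty(\mathbb R^k).$$

**Theorem 3 (dimension-free transport in the maximum norm).** Suppose that $W$ has Stein kernel $\tau$ and that both are square integrable. There is a coupling of $W$ with a standard Gaussian vector $G$ such that
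$$\big\|\,|W-G|_\infty\big\|_p\le Cp\,\big\|\,|\tau-I|_4\big\|_p\qquad\text{for all }p\ge2 .$$
The entrywise exponent $4$ cannot be replaced by a larger one.

The Euclidean counterpart, $W_2(W,G)\le\|\,|\tau-I|\,\|_2$, is due to Ledoux, Nourdin and Peccati [15]. Their proof moves mass with a velocity obtained from $(\tau-I)G$. Taking the largest coordinate of this Gaussian vector costs a factor $\sqrt{\log k}$.

We avoid that loss as follows. Each mixed derivative $\partial_i\partial_jf$ can be integrated by parts in either variable, and the choice may depend on the other variables. Choosing adaptively keeps all velocity coordinates bounded at once. The procedure is inspired by the power of two choices [3] and by the geometric iteration in Spencer's theorem [18].

## 2. Standard estimates

**Orthogonal group.** Each component of $O(n)$ satisfies a logarithmic Sobolev inequality with constant $C/n$ [16, Theorem 5.16]. A polynomial $f$ of degree less than $n$ has the same mean on both components, since every monomial misses a row, whose sign can be flipped. By the moment estimates of [1], such an $f$ satisfies
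$$\|f(U)-\mathbb Ef(U)\|_p\le C\sqrt{p/n}\,\big\|\,|\nabla f(U)|\,\big\|_p,\qquad p\ge2. \tag{2}$$

Let $K(U)$ be a centered $s\times t$ matrix whose entries are such polynomials. Suppose that for all unit vectors $u,v$, the gradient of $u^TKv$ has norm at most $L$ on $O(n)$. Then (2) and a union bound over $1/4$-nets give
$$\mathbb P(\|K\|_{\rm op}>x)\le C\,9^{s+t}e^{-cnx^2/L^2}. \tag{3}$$

**Sphere.** Let $u$ be uniform on the unit sphere of a Euclidean space of dimension between $n/2$ and $n$. Let $z$ be a vector, $K$ an operator, and $P$ an orthogonal projection of rank $r\le n/4$. For $p\le8$,
$$\begin{aligned}
\|\langle z,u\rangle\|_p&\le C|z|/\sqrt n, &\qquad \|u^TKu-\mathbb E\,u^TKu\|_p&\le C|K|/n,\\
\|\,|Pu|\,\|_p&\le C\sqrt{r/n}, &\qquad \|(1-|Pu|^2)^{-1}\|_p&\le C.
\end{aligned} \tag{4}$$
The first line follows from (2), applied to a column of a Haar matrix. The second follows from the beta distribution of $|Pu|^2$.

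## 3. Integration by parts with two choices

**Lemma 4.** Let $x,y$ be independent standard Gaussian vectors in $\mathbb R^k$, and put $G=(x+y)/\sqrt2$. There is a Borel map $V=V(A,x,y)\in\mathbb R^k$ such that, for every deterministic $k\times k$ matrix $A$,
$$\mathbb E\langle A,\nabla^2\varphi(G)\rangle=\mathbb E\langle V,\nabla\varphi(G)\rangle\qquad(\varphi\in C_c^\infty), \tag{5}$$
and
$$\big\|\,|V|_\infty\big\|_p\le Cp\,|A|_4\qquad(p\ge2). \tag{6}$$

*Proof.* Take $V=0$ if $A=0$. Otherwise scale so that $\sum A_{ij}^4=1/2$.

Form the bipartite graph whose vertices are the nonzero rows and the nonzero columns of $A$. It has an edge $e=(i,j)$ whenever $A_e=A_{ij}\ne0$. Give each vertex the weight
$$w(v)=\sum_{e\ni v}A_e^4 .$$
The total weight is $1$. Put $\xi_v=x_i$ if $v$ is row $i$, and $\xi_v=y_j$ if $v$ is column $j$.

**Step 1: predictable assignments give (5).** For $e=(i,j)$, let
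$$\mathcal F_e=\sigma(x_1,\dots,x_{i-1},\,y_1,\dots,y_{j-1}).$$
Call a decision about $e$ *predictable* if it is $\mathcal F_e$-measurable. Suppose that every edge is predictably assigned to one of its endpoints. Define the load of $v$ by
$$L_v=\sum_{e=\{v,v'\}\text{ assigned to }v}A_e\,\xi_{v'} .$$
Set $V_i=\sqrt2\,(L_{\text{row }i}+L_{\text{column }i})$, where absent vertices have load zero.

The event $E$ that $(i,j)$ is assigned to its row depends on neither $x_i$ nor $y_j$. Gaussian integration by parts gives
$$\sqrt2\,\mathbb E[1_E\,y_j\,\partial_i\varphi(G)]=\mathbb E[1_E\,\partial_{ij}\varphi(G)],$$
$$\sqrt2\,\mathbb E[1_{E^c}\,x_i\,\partial_j\varphi(G)]=\mathbb E[1_{E^c}\,\partial_{ij}\varphi(G)].$$
Multiplying by $A_{ij}$ and summing proves (5). It remains to find a predictable assignment with small loads.

**Step 2: the assignment.** The *level* of an edge $\{v,v'\}$ with $w(v)\le w(v')$ is $\lfloor\log_2(w(v')/w(v))\rfloor$. We call $v$ its lighter endpoint, choosing the row in case of a tie. Let $R$ be the least integer that is at least every level and satisfies $4^{-R-1}<\min_vw(v)$.

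A *round with parameter* $u\ge1$ acts on the edges that are still unassigned. It has stages $r=0,\dots,R$, with thresholds
$$\sigma_r=2^{(1-r)/4},\qquad \lambda_r=\sigma_r\sqrt{2(u+3r+3)} .$$
Stage $r$ runs as follows.

1. Each unassigned edge of level $r$ is sent to its lighter endpoint. Each edge refused by an endpoint at stage $r-1$ of this round is sent to its other endpoint.
2. Any of these edges with $|A_e|>\sigma_r$ is dropped from the round.
3. Each vertex $v$ examines the remaining edges sent to it, in increasing order of the index of the other endpoint. It keeps a running sum, starting from $0$, of the terms $A_e\xi_{v'}$ of the edges it has accepted in this stage. It accepts the next edge if the current sum has absolute value at most $\lambda_r$, and refuses it otherwise. Accepted edges are assigned to $v$.

Edges that are dropped, or refused at stage $R$, are left for the next round. We run rounds $s=0,1,2,\dots$ with parameters $u=4^s$.

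All decisions are predictable, by induction on rounds and stages. Indeed, the answer of row $i$ to the edge $(i,j)$ depends only on which edges $(i,j')$, $j'\le j$, were sent to it, and on $y_1,\dots,y_{j-1}$. This information is $\mathcal F_{(i,j)}$-measurable, because $\mathcal F_{(i,j')}\subset\mathcal F_{(i,j)}$. The same argument applies to columns.

**Step 3: a round assigns all remaining edges with probability at least $1-e^{-u}$.** Let $O_r$ be the set of vertices whose final sum in stage $r$ exceeds $\lambda_r$ in absolute value. Put $O_{-1}=\emptyset$. Every vertex that refuses an edge at stage $r$ lies in $O_r$. Define the event
$$\Omega_r=\{w(O_r)\le4^{-r-1}\}.$$

Suppose that $\Omega_{r-1}$ holds, and count the edges sent to a vertex $v$ at stage $r$.

- An edge of level $r$ has its other endpoint of weight at least $2^rw(v)$. There are at most $2^{-r}/w(v)$ such edges.
- An edge refused at stage $r-1$ has level at most $r-1$. Its other endpoint lies in $O_{r-1}$ and has weight at least $2^{-r}w(v)$. There are at most $2^rw(O_{r-1})/w(v)\le2^{-r}/w(v)$ such edges.

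By Cauchy–Schwarz, on $\Omega_{r-1}$,
$$\sum_{e\text{ sent to }v}A_e^2\le\Big(\frac{2^{1-r}}{w(v)}\cdot w(v)\Big)^{1/2}=\sigma_r^2. \tag{7}$$
In particular, no edge is dropped at stage $r$.

If $v$ is a row, its final sum is $M=\sum_ja_jy_j$, where $a_j$ is bounded and measurable with respect to $(x,y_1,\dots,y_{j-1})$. Hence
$$\mathbb E\exp\Big(tM-\frac{t^2}2\sum_j a_j^2\Big)=1\qquad(t\in\mathbb R).$$
On $\Omega_{r-1}$ we have $\sum a_j^2\le\sigma_r^2$ by (7). Markov's inequality with $t=\pm\lambda_r/\sigma_r^2$ gives
$$\mathbb P(v\in O_r,\ \Omega_{r-1})\le2e^{-\lambda_r^2/(2\sigma_r^2)}=2e^{-u-3r-3}.$$
The same holds for columns. Summing with weights $w(v)$ and using Markov's inequality again,
$$\mathbb P(\Omega_{r-1}\setminus\Omega_r)\le2e^{-u}(4e^{-3})^{r+1}.$$
The sum over $r\ge0$ is at most $e^{-u}$. If all the events $\Omega_r$ hold, then no edge is dropped and $O_R=\emptyset$, so every edge is assigned.

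Let $s_*$ be the first round at whose end all edges are assigned. We have shown that
$$\mathbb P(s_*>s)\le e^{-4^s}.$$
Thus the assignment is almost surely complete, and $\|2^{s_*}\|_p\le C\sqrt p$. Put $V=0$ on the exceptional null set. The construction is Borel in $(A,x,y)$.

**Step 4: the loads.** Let $K\ge1$ be the least number such that
$$\xi_v^2\le2K+2\log(1/w(v))\qquad\text{for all }v.$$
A union bound gives $\mathbb P(K>t)\le2e^{-t}$ for $t\ge1$, so $\|\sqrt K\|_p\le C\sqrt p$.

An edge $e=\{v,v'\}$ accepted at stage $r$ satisfies $|A_e|\le\min(1,\sigma_r)$ and $w(v')\ge A_e^4$. Therefore
$$|A_e\xi_{v'}|\le|A_e|\sqrt{2K+8\log(1/|A_e|)}\le C\sigma_r\sqrt{K+r}.$$
A vertex's final sum in a stage is bounded by $\lambda_r$ plus the size of its last accepted term. So round $s$ changes any load by at most
$$\sum_{r\ge0}\big(\lambda_r+C\sigma_r\sqrt{K+r}\big)\le C\,2^s\sqrt K .$$
Summing over $s\le s_*$ gives $|V|_\infty\le C2^{s_*}\sqrt K$. Now (6) follows from Cauchy–Schwarz. ∎

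## 4. Construction of the couplings

### Proof of the inequality in Theorem 3

We use the superposition principle [2, Theorem 8.2.1]. Suppose that a weakly continuous family of probability measures $\mu_\theta$ on $\mathbb R^k$ solves $\partial_\theta\mu_\theta+\operatorname{div}(v_\theta\mu_\theta)=0$ in distributions, where $v$ is Borel and $\iint|v_\theta|^2\,d\mu_\theta\,d\theta<\infty$. Then there is a random absolutely continuous path $\gamma$ such that $\gamma_\theta\sim\mu_\theta$ for every $\theta$, and $\dot\gamma_\theta=v_\theta(\gamma_\theta)$ almost everywhere.

Take $x,y,G$ as in Lemma 4, independent of $(W,\tau)$. Let $V=V(I-\tau,x,y)$ and
$$Z_\theta=W\cos\theta+G\sin\theta,\qquad0\le\theta\le\pi/2 .$$
For $f\in C_c^\infty$ and $0<\theta<\pi/2$,
$$\begin{aligned}
\frac d{d\theta}\mathbb Ef(Z_\theta)&=\mathbb E\langle G\cos\theta-W\sin\theta,\nabla f(Z_\theta)\rangle\\
&=\sin\theta\cos\theta\;\mathbb E\langle I-\tau,\nabla^2f(Z_\theta)\rangle\\
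&=\cos\theta\;\mathbb E\langle V,\nabla f(Z_\theta)\rangle .
\end{aligned}$$
The second equality uses the Stein identities for $G$ and $W$. The third is (5), applied conditionally on $(W,\tau)$ to $\varphi(g)=f(W\cos\theta+g\sin\theta)$.

So the laws of $Z_\theta$ solve the continuity equation with $v_\theta(z)=\cos\theta\;\mathbb E[V\mid Z_\theta=z]$. The endpoints of the resulting path $\gamma$ have the laws of $W$ and $G$. By the inequalities of Minkowski and Jensen, and then (6),
$$\big\|\,|\gamma_{\pi/2}-\gamma_0|_\infty\big\|_p\le\int_0^{\pi/2}\big\|\,|v_\theta(Z_\theta)|_\infty\big\|_p\,d\theta\le\big\|\,|V|_\infty\big\|_p\le Cp\,\big\|\,|\tau-I|_4\big\|_p .\qquad∎$$

### Proof of Theorem 1(a)

The following Stein kernel is the one underlying [6]. We derive it for completeness.

The vector field $D_{ii'}=\sum_l(U_{i'l}\partial_{il}-U_{il}\partial_{i'l})$ rotates rows $i$ and $i'$, so it preserves Haar measure. Expanding $\sum_{i'}\mathbb E\,D_{ii'}(U_{i'j}\psi)=0$ for smooth $\psi$ gives
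$$(n-1)\,\mathbb E[U_{ij}\psi]=\mathbb E\Big[\partial_{ij}\psi-\sum_{i',l}U_{il}U_{i'j}\,\partial_{i'l}\psi\Big].$$
Here $\partial_{ij}$ is the derivative in the entry $U_{ij}$. Take $\psi=(\partial_af)(W)$, multiply by $\sqrt n\,(B_a)_{ij}$, and sum over $i,j,a$. This shows that
$$\tau=\frac n{n-1}(I-T),\qquad T_{ab}=\operatorname{tr}(B_a^TUB_b^TU),$$
is a Stein kernel for $W$. Since $\mathbb ET=I/n$, we have $I-\tau=\frac n{n-1}(T-\mathbb ET)$.

The gradient of $T_{ab}$ is $B_aU^TB_b+B_bU^TB_a$. Put $g=|B_aU^TB_b|$. Then $\mathbb Eg^2=1/n$ and $|\nabla(g^2)|\le2g$. By (2),
$$\|g\|_{2p}^2=\|g^2\|_p\le\frac1n+C\sqrt{p/n}\,\|g\|_{2p},$$
so $\|g\|_{2p}\le C\sqrt{p/n}$. Another application of (2) gives
$$\|(\tau-I)_{ab}\|_p\le Cp/n. \tag{8}$$
For $p\ge4$, Minkowski's inequality yields
$$\big\|\,|\tau-I|_4\big\|_p\le\Big(\sum_{a,b}\|(\tau-I)_{ab}\|_p^4\Big)^{1/4}\le Cp\,\frac{\sqrt k}n .$$
Apply Theorem 3. The range $2\le p<4$ follows by monotonicity. ∎

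## 5. Lower bounds

Regard $x\in\mathbb R^S$ as a matrix with zeros outside $S$. Write $h=h(S)$, assume $S\neq\emptyset$, and put
$$F_0(x)=|x^Tx|^2=\sum x_{ij}x_{il}x_{kj}x_{kl}.$$
The sum runs over the $h$ quadruples in the definition of $h(S)$.

By the fourth moments of Haar entries [14, §2.1], the Gaussian mean of a summand exceeds its mean under $X$ by:

- $n/((n-1)(n+2))$, if $i\ne k$ and $j\ne l$;
- $2/(n+2)$, if exactly one of $i=k$ and $j=l$ holds;
- $6/(n+2)$, if both hold.

Consequently,
$$\delta:=\mathbb EF_0(G_S)-\mathbb EF_0(X_S)\ge\frac h{n+2}. \tag{9}$$

### Proof of Theorem 1(b) and (c)

Suppose that $S\subset[s]\times[t]$. By transposition we may assume $t\le s$. The matrix $D=\mathbb E[x^Tx]$ is the same for $x=X_S$ and $x=G_S$. Put $\Phi(x)=|x^Tx-D|$, so that $\delta=\mathbb E\Phi(G_S)^2-\mathbb E\Phi(X_S)^2$.

By (2) and its Gaussian counterpart, each entry of $x^Tx-D$ has $L^4$ norm at most $C\sqrt s$ under either law. Together with (3) and its Gaussian counterpart, this gives
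$$\|\Phi(x)\|_4\le Ct\sqrt s,\qquad\big\|\,\|x\|_{\rm op}\big\|_4\le C\sqrt s .$$
Moreover,
$$|\Phi(x)^2-\Phi(y)^2|\le(\Phi(x)+\Phi(y))\,(\|x\|_{\rm op}+\|y\|_{\rm op})\,|x-y| .$$
By Hölder's inequality and (9), every coupling satisfies
$$\big\|\,|X_S-G_S|\,\big\|_2\ge\frac{c\,h}{n\,st}. \tag{10}$$
For a block, $h=(st)^2$. Dividing (10) by $\sqrt{st}$ proves (b).

Sufficiency in (c) follows from (a). For necessity, suppose that $|S|\ge\varepsilon n^2$ along a subsequence. Then (1) and (10), with $s=t=n$, give $\mathbb E|X_S-G_S|^2\ge c\varepsilon^8n^2$. The entries have bounded fourth moments. So $|X_S-G_S|_\infty\to0$ in probability would imply $\max_{e\in S}\mathbb E(X_e-G_e)^2\to0$, a contradiction. ∎

### Optimality of the exponent in Theorem 3

Suppose that the inequality held with $|\cdot|_q$ for some finite $q>4$, with a constant depending only on $q$. Apply it to all $n^2$ entries of $X$. By (8), the maximum error would have $L^2$ norm $O(n^{4/q-1})=o(1)$. This contradicts Theorem 1(b). The case $q=\infty$ is then excluded as well. ∎

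### Proof of Theorem 2(a)

Let $F$ be the component of $F_0$ in the fourth Gaussian Hermite chaos. Then $F-F_0$ has degree at most two, and $\mathbb E\nabla^rF(G_S)=0$ for $0\le r\le3$. The moments of $X_S$ and $G_S$ agree up to order three. Hence
$$\mathbb EF(X_S)=-\delta,\qquad\mathbb E\nabla^rF(X_S)=0\quad(r=1,2,3).$$

Apply (2) with $p=2$ successively to $F$ and to its derivatives of orders one, two and three. This gives $\operatorname{Var}F(X_S)\le C|\nabla^4F|^2$. The constant tensor $\nabla^4F=\nabla^4F_0$ is a sum of $24$ tensors, each with $h$ entries equal to one and the rest zero. Thus $\operatorname{Var}F(X_S)\le Ch$. The Gaussian Poincaré inequality gives the same bound for $G_S$.

By Cauchy–Schwarz, with $H=H(X_S,G_S)$,
$$\delta^2\le2H^2\big(\mathbb EF(X_S)^2+\mathbb EF(G_S)^2\big)\le2H^2(\delta^2+Ch).$$
With (9), this proves the Hellinger bound. Chebyshev's inequality, applied to the event $\{F<-\delta/2\}$, gives $d_{TV}(X_S,G_S)\ge1-Cn^2/h$. ∎

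## 6. The total variation upper bound

We reveal $X_S$ one column at a time and compare each conditional law with a Gaussian mixture. This outline follows work on Wishart matrices by Bubeck and Ganguly [5] and by Brennan, Bresler and Huang [4]. Counts of four-cycles also appear in [4]. Lemmas 5 and 6 below give the sharp bound for Haar matrices.

After permuting rows and columns, assume that $S\subset[m]^2$ with $m=\lfloor n/3\rfloor$. Write
$$R_a=\{l:(a,l)\in S\},\qquad r_a=|R_a|,\qquad c_{ab}=|R_a\cap R_b|,$$
$$S_j=\{a:(a,j)\in S\},\qquad d_j=|S_j| .$$
Then $h=\sum_{a,b}c_{ab}^2$. Since $H\le\sqrt2$, we may assume that $\sqrt h\le\varepsilon_0n$ for a small absolute constant $\varepsilon_0$. All $r_a$ and $d_j$ are then at most $\varepsilon_0n$.

### Gaussian mixtures

**Lemma 5.** Let $Y$ have density $e^{-\Psi}$ on an open convex set, with $\nabla^2\Psi\ge I/4$. Let $\Delta=\Delta(Y)$ be a symmetric $d\times d$ matrix with $\|\Delta\|_{\rm op}\le1/4$, which is an $L$-Lipschitz function of $Y$ for the Euclidean norms. If $g$ is an independent standard Gaussian vector in $\mathbb R^d$, then
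$$H^2\big((I-\Delta)^{1/2}g,\ g\big)\le|\mathbb E\Delta|^2+CL^2\,\mathbb E|\Delta|^2 .$$

*Proof.* Let $g'$ be another independent standard Gaussian vector. Put
$$Z'=(I-2\Delta)^{1/2}g',\qquad Z=(Z'+g)/\sqrt2,\qquad\Gamma=\mathbb E[\Delta\mid Z'].$$
Given $\Delta$, the vector $Z$ has law $N(0,I-\Delta)$, so $Z$ is the mixture in question. For $\psi\in C_c^\infty$, Gaussian integration by parts gives
$$\mathbb E[Z\psi(Z)-\nabla\psi(Z)]=-\mathbb E[\Delta\nabla\psi(Z)]=-\mathbb E[\Gamma\nabla\psi(Z)]=-\sqrt2\,\mathbb E[\Gamma g\,\psi(Z)].$$
So if $\rho$ is the density of $Z$ relative to the standard Gaussian measure, then $\nabla\log\rho(Z)=-\sqrt2\,\mathbb E[\Gamma g\mid Z]$. The Gaussian logarithmic Sobolev inequality yields
$$\mathrm{KL}(Z\,\|\,g)\le\tfrac12\mathbb E|\nabla\log\rho(Z)|^2\le\mathbb E|\Gamma|^2=|\mathbb E\Delta|^2+\mathbb E|\Gamma-\mathbb E\Delta|^2 .$$

Since $\nabla^2\Psi\ge I/4$, the law $\mu$ of $Y$ satisfies Talagrand's inequality $W_2^2(\nu,\mu)\le8\,\mathrm{KL}(\nu\|\mu)$ for all $\nu$ (see [17]). Apply it with $\nu$ the conditional law of $Y$ given $Z'$. Writing $I(Y;Z')$ for the mutual information, we get
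$$\mathbb E|\Gamma-\mathbb E\Delta|^2\le8L^2\,I(Y;Z')\le8L^2\,\mathbb E\,\mathrm{KL}\big(N(0,I-2\Delta)\,\|\,N(0,I)\big)\le CL^2\,\mathbb E|\Delta|^2 .\qquad∎$$

### What $X_S$ reveals about inner products of rows

**Lemma 6.** For $a,b\in[m]$ and $J\subset[m]$,
$$\Big\|\,\mathbb E\Big[\sum_{l\in J}(X_{al}X_{bl}-1_{a=b})\,\Big|\,X_S\Big]\Big\|_2^2\le C\Big(1+c_{ab}+\frac{r_ar_b}n\Big).$$

*Proof.* Let $u_i\in\mathbb R^n$ denote row $i$ of $U$. Let $\mathcal R$ be the $\sigma$-field generated by the rows $u_i$ with $i\in[m]\setminus\{a,b\}$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of these rows. Its rank $N$ is at least $2n/3$.

Let $D_J$ be the coordinate projection onto $\mathbb R^J$, and put $M=\Pi D_J\Pi$. Then
$$\sum_{l\in J}X_{al}X_{bl}=n\,u_a^TMu_b .$$
Let $P_a$ and $P_b$ be the orthogonal projections onto $\Pi\mathbb R^{R_a}$ and $\Pi\mathbb R^{R_b}$. Put $\alpha=P_au_a$ and $\beta=P_bu_b$. The vector $X_S$ is determined by $(\mathcal R,\alpha,\beta)$. By Jensen's inequality, it suffices to prove the bound when conditioning on this larger information.

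Finally, set
$$\theta_0=\frac{\operatorname{tr}((\Pi-P_a)M)}{\operatorname{tr}(\Pi-P_a)}\in[0,1],\qquad M'=M-\theta_0\Pi .$$
Since $0\le M\le\Pi$, we have $\|M'\|_{\rm op}\le1$.

**The case $a=b$.** Given $\mathcal R$, the vector $u_a$ is uniform on the unit sphere of the range of $\Pi$. Hence
$$\mathbb E[u_a^TMu_a\mid\mathcal R,\alpha]=\alpha^TM\alpha+\theta_0(1-|\alpha|^2)=\theta_0+u_a^TP_aM'P_au_a .$$
Given $\mathcal R$, this has variance at most $Cr_a/n^2$ by (4), and mean $\operatorname{tr}M/N$. The polynomial
$$\operatorname{tr}M=|J|-\sum_{i\in[m]\setminus\{a\}}\ \sum_{l\in J}U_{il}^2$$
has gradient of norm at most $2\sqrt n$, so its variance is at most $C$ by (2). The total variance is therefore at most $C(1+r_a)/n^2$. The overall mean is $|J|/n$ and $c_{aa}=r_a$, so the claim follows.

**The case $a\ne b$.** We first work conditionally on $\mathcal R$. Then $(u_a,u_b)$ is a uniform orthonormal pair in the range of $\Pi$.

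Put $v=u_b-P_au_b$. Given $(\alpha,u_b)$, the component of $u_a$ orthogonal to both $u_b$ and the range of $P_a$ has a symmetric law. Since $\langle u_a,v\rangle=-\langle\alpha,u_b\rangle$, it follows that
$$\mathbb E[u_a\mid\alpha,u_b]=\alpha-\langle\alpha,u_b\rangle\frac v{|v|^2}. \tag{11}$$
Using $\langle v,u_b\rangle=|v|^2$, we obtain
$$\mathbb E[u_a^TMu_b\mid\alpha,u_b]=\alpha^TM'u_b-\langle\alpha,u_b\rangle\,\frac{u_b^T(\Pi-P_a)M'u_b}{|v|^2}. \tag{12}$$
The operator $(\Pi-P_a)M'$ has trace zero and Frobenius norm at most $\sqrt n$. By (4), both $\langle\alpha,u_b\rangle$ and the numerator in (12) have $L^6$ norm at most $C/\sqrt n$, and $\|\,|v|^{-2}\|_6\le C$. So the last term of (12) has $L^2$ norm at most $C/n$.

Now use (11) with $a$ and $b$ exchanged. With $v'=u_a-P_bu_a$,
$$\mathbb E[\alpha^TM'u_b\mid u_a,\beta]=\alpha^TM'\beta-\langle\beta,u_a\rangle\frac{\alpha^TM'v'}{|v'|^2}. \tag{13}$$
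The last term is bounded by $|\langle\beta,u_a\rangle|\,|\alpha|/|v'|$. By (4) and Hölder's inequality, its $L^2$ norm is at most $C(\sqrt{r_b}/n)\sqrt{r_a/n}$. Integrating first over $u_b$ and then over $u_a$ also gives
$$\|\alpha^TM'\beta\|_2\le C|P_aM'P_b|/n .$$

Condition (12) and (13) further on $(\alpha,\beta)$, and then average over $\mathcal R$. This yields
$$\big\|\,n\,\mathbb E[u_a^TMu_b\mid\mathcal R,\alpha,\beta]\,\big\|_2^2\le C\Big(1+\frac{r_ar_b}n+\mathbb E|P_aM'P_b|^2\Big). \tag{14}$$

It remains to bound the last expectation. We have $\mathbb E\Pi=(N/n)I\ge\frac23I$. Apply (3) to the principal submatrix of $\Pi-\mathbb E\Pi$ indexed by $R_a\cup R_b$. If $\varepsilon_0$ is small, then outside an event of probability $Ce^{-cn}$,
$$|\Pi z|^2\ge|z|^2/2\qquad\text{for all $z$ supported on }R_a\cup R_b .$$
In that case, the restrictions of $\Pi$ to $\mathbb R^{R_a}$ and $\mathbb R^{R_b}$ have inverses of norm at most $\sqrt2$ on their images. Since $M'=\Pi M'\Pi$,
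$$|P_aM'P_b|\le2|D_{R_a}M'D_{R_b}|\le2|D_{R_a}MD_{R_b}|+2|D_{R_a}\Pi D_{R_b}| .$$
On the exceptional event we use $|P_aM'P_b|^2\le n$.

The entries of $M$ and $\Pi$ are bounded by $1$. They are polynomials in $U$ of degree at most four, with bounded gradients on $O(n)$. An off-diagonal entry $(l,l')$ changes sign when column $l$ of $U$ is negated. So it has mean zero, and second moment at most $C/n$ by (2). The set $R_a\times R_b$ contains $c_{ab}$ diagonal positions. Hence
$$\mathbb E|P_aM'P_b|^2\le C(1+c_{ab}+r_ar_b/n),$$
and (14) proves the lemma. ∎

### Proof of Theorem 2(b)

Let $\mathcal G_j$ be generated by the entries of $X_S$ in columns before $j$. Let $\nu_j$ be the conditional law of $(X_{aj})_{a\in S_j}$ given $\mathcal G_j$.

We use the Hellinger chain rule of Jayram [12], in the form of [10, Lemma D.2]. For two laws $P,Q$ of a finite sequence, with successive conditional laws $P_j,Q_j$, it states that $H^2(P,Q)\le7\sum_j\mathbb E_PH^2(P_j,Q_j)$. Thus
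$$H^2(X_S,G_S)\le7\sum_{j:\,d_j\ge1}\mathbb E\,H^2\big(\nu_j,N(0,I_{d_j})\big). \tag{15}$$

Fix $j$ with $d=d_j\ge1$, and put $N=n-j+1\ge2n/3$. Given the first $j-1$ full columns of $U$, column $j$ is uniform on the unit sphere of their orthogonal complement. So $(X_{aj})_{a\in S_j}$ has the conditional law of $(I-\Delta)^{1/2}z$, where
$$\Delta_{ab}=\frac1N\sum_{l<j}(X_{al}X_{bl}-1_{a=b}),\qquad a,b\in S_j .$$
Here $z$ is independent of those columns, and consists of $d$ coordinates of a uniform point on the sphere of radius $\sqrt N$ in $\mathbb R^N$.

*Replacing $z$ by a Gaussian vector $g$.* The density of $z$ is proportional to $(1-|z|^2/N)_+^{(N-d-2)/2}$. The logarithmic gradient of its density relative to the Gaussian measure is
$$z\,\frac{d+2-|z|^2}{N-|z|^2}.$$
By (4) and Hölder's inequality, this has $L^2$ norm at most $Cd/n$. The Gaussian logarithmic Sobolev inequality gives $H^2(z,g)\le Cd^2/n^2$. By data processing, replacing $z$ by $g$ changes $\nu_j$ by at most this amount in $H^2$.

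*Truncating $\Delta$.* We have $\mathbb E\Delta=0$ and $\|\Delta\|_{\rm op}\le1$. For small $\varepsilon_0$, (2) and (3) give
$$\mathbb E|\Delta|^2\le Cd^2/n,\qquad\mathbb P(\|\Delta\|_{\rm op}>1/4)\le Ce^{-cn}.$$
Let $\bar\Delta$ be the Euclidean projection of $\Delta$ onto the convex set of symmetric matrices with operator norm at most $1/4$. Replacing $\Delta$ by $\bar\Delta$ costs at most $Ce^{-cn}$ in expected $H^2$. Also $|\bar\Delta|\le|\Delta|$ and $\mathbb E|\Delta-\bar\Delta|^2\le Cne^{-cn}$.

*Applying Lemma 5.* By [8, Proposition 2.1], the upper left $m\times m$ block of $X$ has density proportional to
$$\det(I-y^Ty/n)^{(n-2m-1)/2}$$
on the convex set $\{\|y\|_{\rm op}<\sqrt n\}$. Up to a constant, the negative logarithm of this density is
$$\frac{n-2m-1}2\sum_{q\ge1}\frac{\operatorname{tr}((y^Ty)^q)}{q\,n^q}.$$
Every term is convex, and the first has Hessian at least $I/4$. This Hessian bound persists when some coordinates are fixed, so it holds conditionally on $\mathcal G_j$.

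On this convex set, $\Delta$ is a $C/\sqrt n$-Lipschitz function of the block, and hence so is $\bar\Delta$. We may therefore apply Lemma 5 to $\bar\Delta$, conditionally on $\mathcal G_j$, with $L^2=C/n$.

Combining these three estimates by the triangle inequality, and then using Jensen's inequality and Lemma 6, we get
$$\mathbb E\,H^2\big(\nu_j,N(0,I_d)\big)\le C\Big(\frac{d^2}{n^2}+\mathbb E\big|\mathbb E[\Delta\mid\mathcal G_j]\big|^2\Big)\le\frac C{n^2}\sum_{a,b\in S_j}\Big(1+c_{ab}+\frac{r_ar_b}n\Big).$$
A pair $(a,b)$ occurs for exactly $c_{ab}$ values of $j$. So (15) gives
$$H^2(X_S,G_S)\le\frac C{n^2}\sum_{a,b}c_{ab}\Big(1+c_{ab}+\frac{r_ar_b}n\Big).$$
We have $\sum c_{ab}\le\sum c_{ab}^2=h$. With $\mathbf 1$ the all-ones vector, (1) gives
$$\sum_{a,b}c_{ab}r_ar_b=|S^TS\mathbf 1|^2\le n\|S\|_{\rm op}^4\le nh .$$
Therefore $H^2(X_S,G_S)\le Ch/n^2$. ∎

### Proof of Theorem 2(c)

Suppose that $k_n\ge\varepsilon n^{3/2}$ along a subsequence. By (1), every set of $k_n$ entries has $h\ge\varepsilon^4n^2$. By part (a), the total variation distance stays bounded away from zero.

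Conversely, let $k=k_n=o(n^{3/2})$, and choose $S$ uniformly among the $k$-element subsets of $[m]^2$. Any $t$ given distinct positions all lie in $S$ with probability at most $(k/m^2)^t$. Separating the quadruples that involve one, two and four distinct positions gives
$$\mathbb E\,h(S)\le k+\frac{2k^2}m+\frac{k^4}{m^4}=o(n^2).$$
By Markov's inequality and part (b), all but a vanishing proportion of these sets satisfy $d_{TV}(X_S,G_S)=o(1)$. ∎
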